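\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Wcl}{W_{\mathrm{cl}}}
\newcommand{\lla}{\langle\!\langle}
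\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Mono}{Mono}

\begin{document}

\title[Higher genus mirror symmetry for del Pezzo surfaces]
{Higher genus mirror symmetry for del Pezzo surfaces and refined tropical geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

The Gross--Siebert program predicts that the two sides of a mirror pair are
governed by the same tropical curves. For $\PP^2$, Gross carried this through
to the level of period integrals. He perturbed the potential $x_0+x_1+x_2$ by
counting tropical disks through $k$ points, and showed that the oscillatory
integrals of the resulting function $W_k$ are the components of Givental's
$J$-function, with no change of variables
(\cite{Gr}, Theorem 3.8 and Corollary 3.11). One would like to know whether
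this is special to genus zero, or to toric surfaces. We show that it is
special to neither.

To reach higher genus we make two changes, both depending on a parameter
$\hbar$. Disks are counted with the refined multiplicities of
Block--G\"ottsche \cite{BG} and Blechman--Shustin \cite{BS}, and the
exponential in $\int e^{qW_k}\Omega$ is taken in the quantum torus. The cycles
and the form $\Omega$ are left alone. To reach non-toric surfaces we attach
weights to the unbounded edges of the disks. These constructions occupy
\S\S1 and 2.

The main theorem, Theorem \ref{main}, says the following.
\begin{enumerate}
\item For every del Pezzo surface $X$, the oscillatory integrals generate the
Gromov--Witten invariants
\[
\int_{[\overline{\shM}_{g,n+1}(X,\beta)]^{\vir}}(-1)^g\lambda_g\,
\psi_0^b\ev_0^*\gamma\,\prod_{i=1}^n\psi_i^{\nu_i}\ev_i^*\pt
\]
for all genera $g$, all $\gamma\in H^*(X,\CC)$ and all $b,\nu_i\ge0$.
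\item No mirror map is needed at any order in $\hbar$.
\item If $K_X^2\ge 3$, the weights on unbounded edges are explicit
polynomials. If $K_X^2\le2$, they involve finitely many power series in
$\hbar$, which we define geometrically but do not evaluate.
\end{enumerate}
Gross's identification of the integrals with the $J$-function is the case
$X=\PP^2$, $g=0$, $\nu_i=0$. Among rational surfaces the range of $X$ cannot
be enlarged; see \S6. We do not treat positive genus invariants without
$\lambda_g$.

Several extensions of \cite{Gr} are known in genus zero. Overholser \cite{Ov}
allowed $\nu_i>0$ for $\PP^2$. Hong, Lin and Zhao \cite{HLZ} expressed the
integral of $e^{qW_k}$ over the compact torus, for toric del Pezzo surfaces,
through logarithmic invariants. Iritani \cite{Ir} constructed mirrors to the
big quantum cohomology of toric manifolds, with a non-trivial mirror map.
Fang, Wang and Zhou \cite{FWZ} studied the unperturbed integrals over
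non-compact cycles when $K_X^2\ge 3$.

In higher genus, Bousseau \cite{Bou} discovered that refined multiplicities
compute logarithmic invariants with a $\lambda_g$ insertion. Kennedy-Hunt,
Shafi and Urundolil Kumaran extended this to descendents \cite{KSU}, and we
rely on their theorem. The closest results to ours are theirs on constant
terms of quantum theta functions \cite{KSU2}, and the refined period theorem
of Gr\"afnitz, Ruddat, Zaslow and Zhou \cite{GRZZ}, which concerns the
compact cycle and $k=0$. Integrals of our kind over a non-compact cycle occur
in physics as semiclassical traces \cite{GHM}. To our knowledge, their
relation to descendent invariants in all genera is new even for $\PP^2$ with
$k=0$.

The proof is in \S\S4 and 5, and uses no wall-crossing. In \S4 we compute the
integral over the compact torus by a degeneration, an algebraic counterpart
of the neck-stretching in Tonkonog's period theorem \cite{Ton}. In \S5 we
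show that this one integral determines the others. Order by order, both sides
of the theorem are periods of algebraic sections of two fixed connections,
and the connection on the $A$-side is irreducible.

\section{The two sides of mirror symmetry in higher genus}

We start with the $A$-model. Let $X$ be a del Pezzo surface, and put
$H=H^*(X,\CC)$ and $H_2=H_2(X,\ZZ)$. Let $T_0=1,T_1,\ldots$ be a homogeneous
basis of $H$, with Poincar\'e dual basis $T^a$, and write $\deg$ for the
complex degree. For $y\in H^2(X,\CC)$ set $\kappa^\beta=e^{y\cdot\beta}$. With
$\lambda_g$ the top Chern class of the Hodge bundle, define
\[
\lla\psi^{b_1}\gamma_1,\ldots,\psi^{b_n}\gamma_n\rra_g=\sum_{\beta}\kappa^\beta
\int_{[\overline{\shM}_{g,n}(X,\beta)]^{\vir}}(-1)^g\lambda_g
\prod_{j}\psi_j^{b_j}\ev_j^*\gamma_j ,
\]
unstable terms being zero. As $-K_X$ is ample, the dimension constraint makes
this a finite sum. We will use that $\lambda_g^2=0$ for $g>0$, that
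$\lambda_g$ vanishes on strata whose dual graph has a cycle, and that it is
the product of the classes $\lambda_{g_v}$ on the other strata.

Fix integers $k\ge0$ and $\nu_1,\ldots,\nu_k\ge0$, and let
$R_k=\CC[u_1,\ldots,u_k]/(u_1^2,\ldots,u_k^2)$. For
$I\subseteq\{1,\ldots,k\}$ put $u_I=\prod_{i\in I}u_i$, and let $\tau_I$ stand
for the list of insertions $\psi^{\nu_i}\pt$, $i\in I$. The \emph{all-genus
$J$-function} $J=\sum_aJ_aT_a$ is
\begin{equation}\label{Jdef}
J=e^{q(y_0+y)}\bigg(1+q\sum_{i=1}^k(-q)^{-\nu_i}u_i\pt
+\sum_{g,I,a}\hbar^{2g}u_I\,\lla\tau_I,\frac{q^2T^a}{1-q\psi}\rra_g\,T_a\bigg).
\end{equation}
When $\hbar=0$ and all $\nu_i=0$, this is Givental's big $J$-function at the
point $y_0+y+\sum u_i\pt$.

Now we turn to the $B$-model. Let $M=\ZZ^2$, with $m\wedge m'$ the
determinant. A \emph{degree lattice} for $X$ is an exact sequence
\[
0\longrightarrow H_2\longrightarrow\Lambda\stackrel{r}{\longrightarrow}M\longrightarrow0
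\]
together with a homomorphism $|\cdot|:\Lambda\to\ZZ$ extending
$\beta\mapsto-K_X\cdot\beta$. We write $z^t$ for the monomial of
$t\in\Lambda$, and identify $z^\beta$ with $\kappa^\beta$. The fibres of
$\operatorname{Spec}\CC[\Lambda]\to\shM:=\operatorname{Spec}\CC[H_2]$ are
two-dimensional tori, with their standard invariant form $\Omega$. Let $\Xi_0$
be $(2\pi\ii)^{-2}$ times the compact torus in a fibre. Then
$\int_{\Xi_0}f\Omega=\ct(f)$, where $\ct$ keeps the monomials $z^t$ with
$r(t)=0$.

The Moyal product is the associative product
\[
z^t\star z^{t'}=e^{\ii\hbar\, r(t)\wedge r(t')/2}z^{t+t'},
\]
and we put $\exp_\star(qW)=\sum_nq^nW^{\star n}/n!$.

\begin{lemma}\label{amplitude}
Let $W=y_0+\sum_tc_tz^t$ be a finite sum with $c_t\in R_k[[\hbar]]$, and let
$\Wcl$ be its value at $y_0=\hbar=u_1=\cdots=u_k=0$. Then
\[
\exp_\star(qW)=e^{q(y_0+\Wcl)}\sum_{j,I}\hbar^ju_IG_{j,I},\qquad
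G_{j,I}\in\CC[\Lambda][q].
\]
\end{lemma}

\begin{proof}
Let $\xi_t$ be the derivation $z^{t'}\mapsto(r(t)\wedge r(t'))z^{t'}$, so
$z^t\star f=z^te^{\ii\hbar\xi_t/2}f$. The series
$G=e^{-q(y_0+\Wcl)}\exp_\star(qW)$ equals $1$ at $q=0$ and satisfies
\[
\partial_qG=\Big(\sum_tc_tz^te^{\ii\hbar(\xi_t+q\xi_t(\Wcl))/2}-\Wcl\Big)G.
\]
The operator in brackets vanishes modulo $(\hbar,u_1,\ldots,u_k)$, and the
coefficient of each $\hbar^ju_I$ in it preserves $\CC[\Lambda][q]$. The claim
follows by induction on $j+\#I$.
\end{proof}

Thus if $\Xi$ is a rapid decay cycle for $e^{q\Wcl}$, with complex
coefficients, we may define $\int_\Xi\exp_\star(qW)\Omega$ term by term in
$\hbar$ and the $u_i$.

We need one standard fact about such cycles. Let $\shG$ be the cokernel of
$d+d\Wcl\wedge$, acting from relative algebraic one-forms to relative
two-forms. Over a dense Zariski open subset of $\shM$, this is a vector bundle
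with its Gauss--Manin connection, and the rapid decay homology groups form a
local system. By \cite{Hien}, the pairing $\int_\Xi e^{\Wcl}\omega$ identifies
this local system with the flat sections of the dual of $\shG$. No
non-degeneracy of $\Wcl$ is required.

\section{Refined tropical disks}

Choose points $P_1,\ldots,P_k,Q\in M_\RR$. They are \emph{general} if the
tuple avoids a suitable countable union of hyperplanes.

\begin{definition}
A \emph{tropical curve} is a map $h$ from a finite metric tree, with bounded
edges and unbounded \emph{legs}, to $M_\RR$, subject to the following
conditions.
\begin{enumerate}
\item On each edge and leg, $h$ is affine with slope in $M\setminus\{0\}$. The
outgoing slopes at each vertex sum to zero.
\item For $i$ in a non-empty set $I(h)\subseteq\{1,\ldots,k\}$ there is a
\emph{marked} vertex of valency $\nu_i+2$ mapping to $P_i$. The remaining
vertices are trivalent.
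\end{enumerate}
A \emph{tropical disk} has in addition one univalent vertex, mapping to $Q$,
at which no balancing is imposed, and it may have $I(h)=\emptyset$. In either
case let $\ell(h)$ be the number of legs. The \emph{Maslov index} is
\[
MI(h)=2\Big(\ell(h)-\sum_{i\in I(h)}(\nu_i+1)\Big).
\]
\end{definition}

\begin{lemma}\label{index}
For general points, every tropical curve or disk has $MI(h)\ge2$. Those of
index two with given slopes of legs are finite in number.
\end{lemma}

\begin{proof}
There are finitely many combinatorial types with given legs. Counting vertices
shows that each type depends on $\ell(h)-1+\#I(h)-\sum_{I(h)}\nu_i$
parameters: the edge lengths, and for a curve also a translation. The
positions of the marked vertices give an affine map to $M_\RR^{I(h)}$. A type
which occurs for general points makes this map dominant. So $MI(h)\ge2$, and
the map is injective if equality holds.
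\end{proof}

Put $[n]=2\sin(n\hbar/2)/\hbar$. At a vertex $V$ with outgoing slopes
$m_1,\ldots,m_n$, set
\[
\Mult_V(h)=\begin{cases}
[\,|m_1\wedge m_2|\,]&V\text{ unmarked and trivalent},\\[1mm]
\displaystyle\frac1{n!}\sum_{\sigma\in S_n}\exp\Big(\frac{\ii\hbar}2\sum_{a<b}
m_{\sigma(a)}\wedge m_{\sigma(b)}\Big)&V\text{ marked}.
\end{cases}
\]
Let $\Mult(h)$ be the product of these factors.

The surface $X$ enters through weights on the legs. In low degree we must
allow several legs to be joined to each other at infinity.

\begin{definition}
A \emph{system of caps} consists of elements $c(m_1,\ldots,m_a)$, for $a\ge1$
and $m_j\in M\setminus\{0\}$, symmetric in the $m_j$ and zero for all but
finitely many tuples. Each is a finite $\QQ[[\hbar^2]]$-linear combination of
monomials $z^t$ with $r(t)=\sum m_j$ and $|t|=1$.

A \emph{capped disk} $\mathbf h$ consists of a disk $h_0$ and curves
$h_1,\ldots,h_s$, $s\ge 0$, all of index two and with the sets $I(h_j)$
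disjoint, and a partition of all their legs into blocks, called \emph{caps}.
We require that the bipartite graph whose vertices are the $h_j$ and the caps,
and whose edges are the legs, is a tree. Using the commutative product, put
\[
\Mono(\mathbf h)=\frac1{|\Aut\mathbf h|}\prod_{j=0}^s\Mult(h_j)u_{I(h_j)}
\prod_{\text{caps}}c(m_1,\ldots,m_a),
\]
where $m_1,\ldots,m_a$ are the slopes of the legs in the cap. The
\emph{refined $k$-pointed potential} is
\[
W_k(Q)=y_0+\sum_{\mathbf h}\Mono(\mathbf h).
\]
\end{definition}

The sum is finite by Lemma \ref{index}, and $\Wcl=\sum_mc(m)|_{\hbar=0}$. If
$z^t$ occurs in $\Mono(\mathbf h)$, then by balancing $r(t)$ is the slope of
the edge leaving $Q$, and so is non-zero. Also $|t|$ is the number of caps,
which is $1+\sum_j(\ell(h_j)-1)$. Hence $W_k(Q)$ is homogeneous of degree one
for the grading
\begin{equation}\label{grading}
\deg z^t=|t|,\quad\deg u_i=-\nu_i-1,\quad\deg y_0=1,\quad\deg q=-1,\quad\deg\hbar=0.
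\end{equation}
If $c$ vanishes for $a\ge2$, then $W_k(Q)$ is simply a sum over index two
disks, with a factor $c(m)$ for each leg.

\section{The main theorem}

We first describe the caps to be used when $K_X^2\ge3$.

\begin{construction}\label{explicit}
If $K_X^2\ge6$, then $X$ is toric; let $\Pi$ be the convex hull of its
primitive ray generators. If $K_X^2=5,4,3$, let $\Pi$ be, respectively,
\begin{gather*}
\operatorname{conv}\{(1,0),(0,1),(-1,1),(-1,-1),(1,-1)\},\qquad[-1,1]^2,\\
\operatorname{conv}\{(2,-1),(-1,2),(-1,-1)\}.
\end{gather*}
Let $\Sigma$ be the complete fan with rays through all the lattice points
$m_i$ of $\partial\Pi$, and let $D_i$ be the corresponding divisors. The
smooth surface $X_\Sigma$ has nef anticanonical class and is deformation
equivalent to $X$; we identify their cohomology. Let $\Lambda$ be free on
generators $t_i$, with $r(t_i)=m_i$ and $|t_i|=1$, and embed $H_2$ by
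$\beta\mapsto\sum(\beta\cdot D_i)t_i$.

If $m_0,\ldots,m_n$ are the consecutive lattice points on a side of $\Pi$, put
$d_l=t_l-t_{l-1}$ and
\begin{equation}\label{capformula}
c(m_i)=z^{t_0}\sum_{S\subseteq\{1,\ldots,n\},\ \#S=i}\ \prod_{l\in S}z^{d_l}.
\end{equation}
In particular $c(m_i)=z^{t_i}$ at the vertices of $\Pi$. All other values of
$c$ are zero. These are the coefficients of the disk potential found by Chan
and Lau \cite{CL}.
\end{construction}

\begin{theorem}\label{main}
Let $X$ be a del Pezzo surface. There exist a degree lattice, a system of
caps, and multi-valued flat families $\Xi_a$ of rapid decay cycles for
$e^{q\Wcl}$, defined for $(\kappa,q)$ in a dense Zariski open set and with
$\Xi_0$ the compact cycle, such that
\begin{equation}\label{maineq}
\sum_aT_a\int_{\Xi_a}\exp_\star\big(qW_k(Q)\big)\,\Omega
=q^{c_1(X)}\sum_aq^{-\deg T_a}J_a\,T_a
\end{equation}
for all $k$, all $\nu_1,\ldots,\nu_k$ and all general $P_1,\ldots,P_k,Q$.

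If $K_X^2\ge3$, one can take the data of Construction \ref{explicit}. The
$\Xi_a$ then form a basis of the rapid decay homology, and are determined by
the case $k=0$, $\hbar=0$ of \eqref{maineq}.
\end{theorem}

If all $\nu_i=0$, then $J=1+q(y_0+y+\sum u_i\pt)+O(q^2)$. So $y_0$, $y$ and
$\sum u_i$ are flat coordinates in the sense of \cite{Gr}, \S1, and they
receive no corrections in $\hbar$. For $X=\PP^2$, the cycles are those of
\cite{Gr}, and $W_k(Q)$ reduces to Gross's potential at $\hbar=0$.

\begin{example}
For the cubic surface at $\kappa=1$ we have
$\Wcl=(1+x_1+x_2)^3/(x_1x_2)-6$. With $\nu_1=0$, the coefficient of $q^2u_1$ in
$\ct\exp_\star(qW_1(Q))$ counts curves with three legs through two points, and
equals $81[1]+[3]$. At $\hbar=0$ this is $84$, accounting for the $72$ twisted
cubics and the $12$ rational hyperplane sections through two points.
\end{example}

Already for $k=0$ one obtains a closed formula for the one-point invariants
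of $\PP^2$. Consider the closed lattice paths with $d$ steps in each of the
directions $(1,0)$, $(0,1)$, $(-1,-1)$. Let $\Phi(d)$ be the mean of
$\cos(\hbar\cdot\text{signed area})$ over these paths.

\begin{corollary}\label{plane}
The coefficient of each $\hbar^{2g}$ in $\Phi(d)$ is a polynomial in $d$. For
$X=\PP^2$ and $k=0$, with $\alpha$ the class of a line and $y=y_1\alpha$,
\[
J=e^{q(y_0+y_1\alpha)}\sum_{d\ge0}q^{3d}e^{dy_1}
\frac{\Phi(d+q\alpha)}{\prod_{j=1}^d(j+q\alpha)^3}.
\]
\end{corollary}

For instance $\Phi(d)=1-d^2\hbar^2/8+O(\hbar^4)$. This agrees with what one
finds by expressing $\lambda_1$ through the boundary of
$\overline{\shM}_{1,1}$.

\section{Degenerations and the compact cycle}

In this section we construct the caps and prove the $T_0$-component of
\eqref{maineq}. We use two known results. The first is \cite{KSU}, Theorem A,
divided by a power of $\hbar$. By \cite{AW}, it does not matter which toric
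surface is used.

\begin{theorem}[Kennedy-Hunt, Shafi, Urundolil Kumaran]\label{KSU}
Let $m_1,\ldots,m_\ell\in M\setminus\{0\}$ have sum zero, with
$\ell=1+\sum_{i\in I}(\nu_i+1)$. Let $\mathsf M_g$ be the space of genus $g$
stable logarithmic maps to a toric surface with its toric boundary, with
labelled contact orders $m_1,\ldots,m_\ell$ and interior markings indexed by
$I$. Then
\[
\sum_g\hbar^{2g}\int_{[\mathsf M_g]^{\vir}}(-1)^g\lambda_g\prod_{i\in I}
\psi_i^{\nu_i}\ev_i^*\pt=\sum_h\Mult(h),
\]
summed over tropical curves with $I(h)=I$ and labelled legs of slopes $m_j$.
\end{theorem}

The second is the logarithmic degeneration formula (\cite{ACGS};
\cite{Ran}, Theorem B; \cite{MR}, \S8). Let $\shX\to B$ be a projective
semistable degeneration of surfaces, and let $\Delta$ be the dual complex of
the special fibre $\shX_0$. An invariant of the general fibre is a sum over
rigid tropical maps $\Gamma\to\Delta$, whose vertices $v$ carry a genus $g_v$,
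a curve class $\beta_v$ and some of the markings.

Each vertex has a surface $Y_v$. Up to logarithmic modification, this is a
component of $\shX_0$ if $v$ maps to a vertex of $\Delta$, and a compactified
torus bundle over a stratum otherwise. Let $\mathsf M_v$ be the space of
stable logarithmic maps to $Y_v$ with contact orders the slopes at $v$. Each
edge $e$ has a weight $w_e$ and a curve $D_e$ in the boundary of both adjacent
surfaces. Make logarithmic blow-ups so that
$\ev_v:\mathsf M_v\to\prod_{e\ni v}D_e$ becomes combinatorially flat with
smooth target. Suppose the integrand restricts to a product $\prod\eta_v$, and
let $Z_v$ be the Poincar\'e dual of $\ev_{v*}(\eta_v\cap[\mathsf M_v]^{\vir})$.
Up to pull-back under further blow-ups, it depends only on the data at $v$.
The contribution of $\Gamma$ is
\begin{equation}\label{gluing}
\frac{\prod_ew_e}{|\Aut\Gamma|}\int\prod_vZ_v.
\end{equation}
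The integral is over the strict transform of the diagonal, or equivalently over
any sufficiently fine logarithmic blow-up of $\prod_eD_e$.

We also recall the balancing condition. A divisor $A$ supported on $\shX_0$
defines a piecewise linear function on $\Delta$, whose values at the vertices
are the coefficients of $A$. Then $A\cdot\beta_v$ is the sum of the outgoing
slopes of this function along the edges at $v$.

\begin{lemma}\label{model}
There is a projective semistable degeneration $\shX\to B$, with general fibre
deformation equivalent to $X$, such that:
\begin{enumerate}
\item All line bundles on the general fibre extend to $\shX$.
\item One component $Y$ of $\shX_0$ is toric, and meets the others exactly
along its toric boundary.
\item $A-K_\shX$ is nef on $\shX_0$ for some $\QQ$-divisor
$A=\sum_{E\ne Y}a_EE$, with $a_E>0$ for every component $E\neq Y$ of $\shX_0$.
\item If $K_X^2\le2$, the sum of a positive multiple of $A-K_\shX$ and some
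divisor supported on $\shX_0$ is relatively ample.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_X^2\ge3$, start with $X_\Sigma\times\Aone$ and $Y=X_\Sigma\times\{0\}$,
and blow up the curves $D_i\subset Y$ one after another. This does not change
$Y$. We obtain a semistable toric family $\shX$, with a projection
$\mu:\shX\to X_\Sigma$ and exceptional divisors $E_i$. For $A=\sum E_i$ we
have $A-K_\shX=-\mu^*K_{X_\Sigma}$.

If $K_X^2=2$ or $1$, let $(\PP,n)$ be $(\PP(1,1,1,2),4)$ or
$(\PP(1,1,2,3),6)$. For a general form $f$ of degree $n$, consider
\[
\shX^\flat=\{x_1x_2x_3-x_0^n+sf=0\}\subset\PP\times\Aone
\]
near $s=0$. Its general fibre is a del Pezzo surface of the required degree,
and $-K_{\shX^\flat}=\mathcal O(1)$ is relatively ample. The special fibre $X_0$
is normal, since its affine cone is a hypersurface smooth in codimension one.
It is the closure of the kernel of the primitive character
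$\chi=x_1x_2x_3/x_0^n$, so it is toric.

Let $\rho$ be the ray of $\PP\times\{0\}$ in the fan of $\PP\times\Aone$. Blow
up monomial ideals containing a power of $s$ until every cone
$\sigma\supseteq\rho$ is smooth, lies on one side of $\chi^\perp$, and is so
narrow that $s$ and all monomials of $sf/x_0^n$ and $sf/(x_1x_2x_3)$ are
positive on $\sigma\setminus\{0\}$. On the chart of $\sigma$, the toric
boundary is the support of the special fibre. The strict transform of
$\shX^\flat$ is given there by $1-\chi^{\pm1}$ plus terms vanishing on this
boundary, and so is transverse to all boundary strata. Hence near the strict
transform $Y$ of $X_0$ the family is smooth, with simple normal crossings
special fibre, and (2) holds.

Now resolve away from $Y$, and make a base change, chosen so that (1) holds,
followed by toroidal semistable reduction \cite{KKMS}. As $Y$ has multiplicity
one, it undergoes only toric blow-ups. Let $\mu:\shX\to\shX^\flat$ be the map
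to the base-changed family, and put $A=K_\shX-\mu^*K_{\shX^\flat}$. The toric
surface $X_0$ is klt, so $(\shX^\flat,X_0)$ is plt by inversion of adjunction
(\cite{KoMo}, Theorem 5.50). The discrepancy of $E$ for this pair is $a_E-1$,
so $a_E>0$. This gives (3). All centres of blow-ups lie in the special fibre,
so some divisor supported on $\shX_0$ is $\mu$-ample. This gives (4).
\end{proof}

Put $P_0=Q$ and choose $\nu_0\ge0$. We apply \eqref{gluing} to the coefficient
of $\kappa^\beta$ in $\lla\tau_I,\psi^{\nu_0}\pt\rra_g$. For $\beta=0$ this
coefficient vanishes, since a constant map cannot meet two distinct points and
$\lambda_g^2=0$. So assume $\beta\ne0$. For dimension reasons we may also assume
\begin{equation}\label{dimension}
-K_X\cdot\beta=1+\sum_{i\in I\cup\{0\}}(\nu_i+1).
\end{equation}
Represent the point classes by sections of $\shX\to B$ through the big torus
of $Y$, after an \'etale change of $B$.

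Call a vertex of $\Gamma$ \emph{inner} if it maps to the vertex $Y$ of
$\Delta$. In a contributing $\Gamma$, all markings lie on inner vertices. Near
$Y$ the complex $\Delta$ is the fan of $Y$, so an edge $e$ leaving an inner
vertex has a slope $m_e\in M$, and $m_e\ne0$ by rigidity. A \emph{cap} of
$\Gamma$ is a connected component $C$ of the complement of the inner vertices.
Write $\partial C$ for the set of its edges which end at inner vertices, and
$\beta_C$, $g_C$ for its total class and genus. Note that $\Gamma$ is rigid if
and only if each cap is.

Let $\phi$ be the piecewise linear function on $M_\RR$ defined by $A$ near
$Y$. It is positive away from $0$. Summing the balancing condition over the
vertices of $C$ gives $A\cdot\beta_C=-\sum_{\partial C}\phi(m_e)$, that is,
\begin{equation}\label{positivity}
-K_\shX\cdot\beta_C=(A-K_\shX)\cdot\beta_C+\sum_{e\in\partial C}\phi(m_e).
\end{equation}

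\begin{lemma}\label{shape}
If $\Gamma$ contributes, then it is a tree, every cap has
$-K_\shX\cdot\beta_C=1$, and every inner vertex $v$, with markings $I_v$, has
valency $\ell_v=1+\sum_{i\in I_v}(\nu_i+1)$.
\end{lemma}

\begin{proof}
The class $\lambda_g$ forces $\Gamma$ to be a tree, and the integrand is then a
product over the vertices. For $v$ inner, $\mathsf M_v$ has virtual dimension
$g_v-1+\ell_v+\#I_v$. So $Z_v$ is dual to a cycle of dimension
\[
\delta_v=\ell_v-1-\sum_{i\in I_v}(\nu_i+1),
\]
and we must have $\delta_v\ge0$. As $\Gamma$ is a tree,
$\sum_{v\text{ inner}}(\ell_v-1)$ is one less than the number of caps. As
$K_\shX|_Y=K_Y+\partial Y=0$, we have
$K_X\cdot\beta=\sum_CK_\shX\cdot\beta_C$. With \eqref{dimension}, these give
\[
\sum_{v\text{ inner}}\delta_v=\sum_C(1+K_\shX\cdot\beta_C).
\]
By \eqref{positivity}, each $-K_\shX\cdot\beta_C$ is a positive integer. So
every term on both sides is zero.
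\end{proof}

From now on a cap means any rigid decorated tree $C$ of this kind with
$-K_\shX\cdot\beta_C=1$. We assign to it an element $t(C)\in\Lambda$ with
$r(t(C))=\sum_{\partial C}m_e$ and $|t(C)|=1$, in such a way that
$\sum_Ct(C)=\beta$ for every contributing $\Gamma$.

Suppose $K_X^2\ge3$. Then $\phi$ is integral on $M$ and equals $1$ exactly at
the points $m_i$. By \eqref{positivity}, $\partial C$ is a single edge of some
slope $m_i$, and $\mu_*\beta_C$ is a sum of $(-2)$-curves. Put
$t(C)=t_i+\mu_*\beta_C$. The class of an inner vertex is the sum of the $t_i$
over its edges, so $\sum t(C)=\beta$.

Suppose $K_X^2\le2$. Let $\Lambda=H_2\oplus M$, with $|(\gamma,m)|=-K_X\cdot\gamma$.
For $p\in\operatorname{Pic}X$ choose, linearly in $p$, an extension $\tilde p$
to $\shX$ and an invariant divisor representing $\tilde p|_Y$. Let $\phi_p$ be
the piecewise linear function whose values on the ray generators are the
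coefficients of this divisor. Since $K_X$ is primitive, we can arrange
$\tilde K_X=K_\shX$ and $\phi_{K_X}=0$. Put
$t(C)=(\gamma_C,\sum_{\partial C}m_e)$, where
\[
p\cdot\gamma_C=\tilde p\cdot\beta_C+\sum_{e\in\partial C}\phi_p(m_e).
\]
An inner vertex has $\tilde p\cdot\beta_v=\sum_{e\ni v}\phi_p(m_e)$, so again
$\sum t(C)=\beta$.

In both cases, take $\eta_v=(-1)^{g_v}\lambda_{g_v}$ and define
\begin{equation}\label{capdef}
\begin{split}
n_C&=\prod_{e\in C}w_e\int\prod_{v\in C}Z_v\prod_{e\in\partial C}\pt_{D_e},\\
c(m_1,\ldots,m_a)&=\sum_C\frac{n_C}{|\Aut C|}\,\hbar^{2g_C}z^{t(C)}.
\end{split}
\end{equation}
The integral is over a blow-up of $\prod_{e\in C}D_e$. The sum is over caps
with the edges of $\partial C$ labelled and of slopes $m_1,\ldots,m_a$.

There are finitely many caps with given $\partial C$, $g_C$ and $\beta_C$.
Indeed, stability bounds the tree, balancing determines its slopes, and
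rigidity determines the map from its type. If $K_X^2\le2$, then
\eqref{positivity} leaves finitely many possibilities for $\partial C$ and
bounds $(A-K_\shX)\cdot\beta_C$. The degree on $\beta_C$ of a divisor
supported on $\shX_0$ is determined by $\partial C$. By Lemma \ref{model}~(4),
only finitely many classes $\beta_C$ occur, so $c$ is a system of caps. If
$K_X^2\ge3$, we read $c(m_i)$ for the moment as a formal series in the classes
of the $(-2)$-curves.

\begin{proposition}\label{compact}
With the caps \eqref{capdef}, $\ct\exp_\star(qW_k(Q))=J_0$.
\end{proposition}

\begin{proof}
For an inner vertex, Lemma \ref{shape} gives $Z_v=N_v\prod_{e\ni v}\pt_{D_e}$,
where $N_v$ is an invariant of the kind computed in Theorem \ref{KSU}. Each
edge belongs to exactly one cap. Hence \eqref{gluing} equals
$\prod_vN_v\prod_Cn_C/|\Aut\Gamma|$.

Fix the bipartite tree formed by the inner vertices and the caps, with its
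slopes and markings. Sum over the caps and over the genera of the inner
vertices, using \eqref{capdef} and Theorem \ref{KSU}. Then sum over the trees.
We obtain
\[
\sum_{g,I}\hbar^{2g}u_I\lla\tau_I,\psi^{\nu_0}\pt\rra_g=\sum_{\mathbf h}\Mono(\mathbf h).
\]
Here $\mathbf h$ is defined just like a capped disk, except that $h_0$ is an
index two curve with a marked vertex $V_0$ of valency $n=\nu_0+2$ at $P_0=Q$,
and we set $u_0=1$.

Cutting $h_0$ at $V_0$ gives $n$ disks whose Maslov indices add up to $2n$. By
Lemma \ref{index}, each has index two. So giving $\mathbf h$ with an ordering
of the edges at $V_0$ is the same as giving $n$ capped disks with disjoint
markings whose slopes at $Q$ sum to zero. This correspondence preserves
automorphisms. The factor $\Mult_{V_0}$ is the mean, over the $n!$ orderings,
of the phase in the $\star$-product of their monomials. Therefore the sum is
$\ct\big((W_k(Q)-y_0)^{\star n}\big)/n!$.

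Multiply by $q^n$ and sum over $n\ge2$. Since $\ct(W_k(Q)-y_0)=0$, comparison
with \eqref{Jdef} finishes the proof.
\end{proof}

\begin{lemma}\label{conics}
If $K_X^2\ge3$, the caps \eqref{capdef} are those of Construction \ref{explicit}.
\end{lemma}

\begin{proof}
The $(-2)$-curves of $X_\Sigma$ are the $D_j$ with $m_j$ not a vertex of
$\Pi$. They form one chain, possibly empty, for each side, and their classes
are linearly independent. Write $c(m_i)=f_iz^{t_i}$.

Represent the point class in $n_C$ by a general point $x\in D_i$. Each $Z_v$
is supported on the image of $\ev_v$. So if $n_C\ne0$, there are maps at the
vertices of $C$ which match along the edges and pass through $x$. Their image
in $X_\Sigma$ is connected. Hence $\mu_*\beta_C$ is supported on the chain
containing $D_i$, and is zero if there is no such chain. If $\mu_*\beta_C=0$,
the image is $x$, so $C$ maps to the edge of $\Delta$ from $Y$ to $E_i$. By
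rigidity it has a single vertex, whose class is a fibre of $E_i\to D_i$. The
normal bundle of the fibre is trivial, and contributes a second factor
$\lambda_{g_C}$. Thus $n_C$ is $1$ in genus zero and $0$ otherwise.

It follows that $f_i=1$ if $m_i$ is a vertex of $\Pi$. In general, $f_i$ is a
series in $\hbar$ and the $z^{[D_j]}$ for $D_j$ in the chain of $D_i$, and it
reduces to $1$ when the $z^{[D_j]}$ are set to zero.

The coefficient of $q^2$ in Proposition \ref{compact}, for $k=0$, gives
\begin{equation}\label{conictest}
\sum_{\{j,j'\}:\ m_j+m_{j'}=0}f_jf_{j'}z^{t_j+t_{j'}}
=\sum_g\hbar^{2g}\lla\pt\rra_g
=\sum_{\beta^2=0,\ K_X\cdot\beta=-2}z^\beta.
\end{equation}
For the second equality, compute on the anticanonically embedded surface $X$.
A curve of degree two through a general point is a smooth conic, and there is
exactly one in each of the listed classes. Its normal bundle is trivial, so
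again only genus zero contributes.

Let $m_0,\ldots,m_n$ be a side of $\Pi$ and $0<i<n$. By inspection of the
three polygons, $-m_i$ is a ray generator $m_{i'}$. Put $F=t_i+t_{i'}$, the
class of a fibre of a toric map to $\PP^1$. Consider the homomorphism
$\Lambda\to\ZZ/n$ sending $t_l$ to $l$ for $0\le l\le n$, and the other
generators to $0$. It kills every $(-2)$-class $t_{j-1}-2t_j+t_{j+1}$, and it
separates $F$ from the other classes $t_j+t_{j'}$ in \eqref{conictest}. Now
compare the terms $z^{F+\gamma}$ in \eqref{conictest} with
$\gamma=\sum_{l=1}^{n-1}\gamma_l[D_l]$. Since $f_{i'}$ involves a different
chain, we find that $f_i$ is the sum of those $z^\gamma$ with $(F+\gamma)^2=0$.

Put $s_l=\gamma_l-\gamma_{l-1}$, with $\gamma_0=\gamma_n=0$. Then
$\sum s_l=0$, $\gamma=-\sum s_ld_l$, and
\[
(F+\gamma)^2=2\gamma_i-\sum_ls_l^2=-\sum_{l\le i}s_l(s_l-1)-\sum_{l>i}s_l(s_l+1).
\]
This vanishes exactly when $s_l\in\{0,1\}$ for $l\le i$ and $s_l\in\{0,-1\}$
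for $l>i$. Equivalently, $t_i+\gamma=t_0+\sum_{l\in S}d_l$ with $\#S=i$. This
is \eqref{capformula}.
\end{proof}

\section{The integrals over non-compact cycles}

Put $\zeta=q^{-1}$, and let $\KK$ be the function field of $\shM$. For
$p\in H^2(X,\CC)$, let $\partial_p\kappa^\beta=(p\cdot\beta)\kappa^\beta$ and
$\nabla_p=\zeta\partial_p+p\,*$, where $*$ is the small quantum product. Recall
from \cite{Giv} that the operator
\[
LV=V+\sum_a\lla V,\frac{T^a}{\zeta-\psi}\rra_0\,T_a
\]
satisfies
\begin{equation}\label{qde}
(\zeta\partial_p+p\,\cup)\circ L=L\circ\nabla_p.
\end{equation}
The series $L$ converges for all $\kappa$ and $\zeta\ne0$. Indeed, for
$p=c_1(X)$, equation \eqref{qde} is a linear differential equation with
polynomial coefficients and a regular singularity at the large radius limit.

\begin{lemma}\label{ancestors}
We have $J=e^{q(y_0+y)}\sum_{j,I}\hbar^ju_I\,LV_{j,I}$ with
$V_{j,I}\in H\otimes\CC[H_2][\zeta^{\pm1}]$.
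\end{lemma}

\begin{proof}
Take $V_{j,I}=0$ for $j$ odd, and let $j=2g$. Suppose first that $2g+\#I\ge2$.
Let $\bar\psi$ be the pull-back from $\overline{\shM}_{g,\#I+1}$ of the
cotangent class at the last marking. The difference $\psi-\bar\psi$ is the
virtual divisor where this marking lies on a rational tail with no other
marking \cite{KM}. On this divisor $\lambda_g$ and the insertions $\tau_I$ are
pulled back from the other factor. So the splitting axiom gives the claim with
\[
V_{2g,I}=q\sum_a\lla\tau_I,\frac{T^a}{\zeta-\bar\psi}\rra_g\,T_a.
\]
This is a finite sum, since $\bar\psi^b=0$ for $b>3g-2+\#I$.

For $g=0$ and $I=\emptyset$, the string equation gives $V_{0,\emptyset}=1$. For
$g=0$ and $I=\{i\}$, write $L^*(\zeta)=\sum_bL^*_b\zeta^{-b}$ for the adjoint
of $L$, and use the two-point formula \cite{Giv}
\[
\frac{(\gamma,\gamma')}{\zeta+\zeta'}
+\lla\frac{\gamma}{\zeta-\psi},\frac{\gamma'}{\zeta'-\psi}\rra_0
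=\frac{(L^*(\zeta)\gamma,L^*(\zeta')\gamma')}{\zeta+\zeta'}.
\]
Expanding in $1/\zeta'$ gives
$V_{0,\{i\}}=q\sum_{b=0}^{\nu_i}(-\zeta)^{\nu_i-b}L^*_b\pt$.
\end{proof}

The next lemma is due to Bayer and Manin \cite{BM}. We recall the argument,
since we need it for the small quantum product.

\begin{lemma}\label{semisimple}
The algebra $(H\otimes\KK,*)$ is semisimple.
\end{lemma}

\begin{proof}
This is clear for $\PP^2$ and $\PP^1\times\PP^1$. Otherwise $X$ is a blow-up of
$\PP^2$ with exceptional curves $E_i$. Put $s_i=\kappa^{-E_i}$ and
$\epsilon_i=s_iE_i$. A class $\beta$ with a non-zero genus zero primary
invariant has $\beta\cdot E_i\ge0$ unless $\beta=E_i$ \cite{GP}. By the divisor
axiom, the structure constants in the basis formed by the $\epsilon_i$ and a
basis of $H^*(\PP^2)$ are therefore polynomial in the $s_i$. When all $s_i=0$,
the $\epsilon_i$ are orthogonal idempotents spanning an ideal, and the quotient
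is the quantum cohomology of $\PP^2$. This algebra is semisimple, hence so is
the generic one.
\end{proof}

\begin{lemma}\label{irreducible}
No proper non-zero subspace of $H\otimes\KK(\zeta)$ is stable under all
$\nabla_p$.
\end{lemma}

\begin{proof}
Choose a real ample class $\omega$ which is injective on $H_2$. Let
$\FF\supset\KK(\zeta)$ be the field of series $\sum a_\beta\kappa^\beta$,
$a_\beta\in\CC(\zeta)$, having finitely many terms with $\omega\cdot\beta$ below
any given bound. The operator $L$ is invertible over $\FF$.

We first show that if $S\ne0$ is stable, then $S'=L(S\otimes\FF)$ contains
$\pt$. By \eqref{qde}, $S'$ is stable under the operators
$\zeta\partial_p+p\,\cup$. For $0\ne v\in S'$, let $v_j\in H^{2j}\otimes\FF$ be
its lowest non-zero component. Choose $v$ with $j$ maximal, and then with as
few non-zero coordinates in $v_j$ as possible. Scale one of these coordinates
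to $1$. The choice of $v$ forces $(\zeta\partial_p+p\,\cup)v=0$ for all $p$. So
$v_j$ is independent of $\kappa$, and $\zeta\partial_pv_{j+1}=-p\cup v_j$. The
left side has no $\kappa^0$ term, whence $p\cup v_j=0$ for all $p$. Thus
$j=2$, as required.

Now suppose $S$ is stable, proper and non-zero. Its orthogonal complement
$S^\perp$ for the pairing $(v(-\zeta),v'(\zeta))$ is also stable and non-zero.
By the previous paragraph, $L^{-1}\pt$ lies in $(S\cap S^\perp)\otimes\FF$, so
$S\cap S^\perp\ne0$. Let $\mathfrak a\subseteq H\otimes\KK$ consist of the
values at $\zeta=0$ of those elements of $S\cap S^\perp$ which are regular
there. Then $\mathfrak a$ is non-zero, isotropic for the Poincar\'e pairing,
and stable under each $p\,*$. Divisors generate the quantum ring, since
$p*p'=(p\cdot p')\pt$ modulo $H^0\oplus H^2$. So $\mathfrak a$ is an ideal. For
$v,v'\in\mathfrak a$ and any $v''$ we get $(v*v',v'')=(v,v'*v'')=0$. Hence
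$\mathfrak a^2=0$, contradicting Lemma \ref{semisimple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the caps \eqref{capdef}. The substitution $z^t\mapsto q^{|t|}z^t$
preserves $\star$ and $\Omega$. By \eqref{grading} and the dimension
constraint, both sides of \eqref{maineq} are obtained from their values at
$q=1$ by
\[
y\mapsto y+c_1(X)\log q,\qquad u_i\mapsto q^{-\nu_i-1}u_i,\qquad y_0\mapsto qy_0,
\]
provided the cycles are transported by this substitution. So we may assume
$q=1$, and also $y_0=0$.

Consider the following two $\KK$-linear maps to the meromorphic functions on
$\shM$:
\[
\pi_A(V)=(LV,\pt)\quad(V\in H\otimes\KK),\qquad
\pi_B(\omega)=\int_{\Xi_0}e^{\Wcl}\omega\quad(\omega\in\shG\otimes\KK).
\]
Both carry the connection to ordinary differentiation. The map $\pi_A$ is
injective. To see this, restore $\zeta$. The kernel in $H\otimes\KK(\zeta)$ is
stable and does not contain $1$, so it is zero by Lemma \ref{irreducible}. By
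homogeneity, an element $\sum f_a(\kappa)T_a$ of the kernel at $\zeta=1$ gives
the element $\sum f_a(\zeta^{-c_1(X)}\kappa)\zeta^{-\deg T_a}T_a$ of that
kernel, and so is zero.

Let $\shG'=\pi_B^{-1}(\operatorname{im}\pi_A)$. This is a subconnection of
$\shG\otimes\KK$, and
\[
\varrho=\pi_A^{-1}\circ\pi_B:\shG'\longrightarrow H\otimes\KK
\]
is a morphism of connections. By \eqref{qde}, the components of $e^yL\varrho$
are flat sections of the dual of $\shG'$, on a small ball about a general point
of $\shM$. Extend them to flat sections of the dual of $\shG$, choosing $\pi_B$
for the $T_0$-component. By \S1, these are given by flat families of cycles
$\Xi_a$. So
\begin{equation}\label{transfer}
\sum_aT_a\int_{\Xi_a}e^{\Wcl}\omega=e^yL\varrho(\omega)\qquad\text{for all }\omega\in\shG',
\end{equation}
and this persists under analytic continuation. The cycles were chosen without
reference to $k$, the $\nu_i$, the points or $\hbar$.

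Now expand $\exp_\star(W_k(Q))$ and $J$ as in Lemmas \ref{amplitude} and
\ref{ancestors}. Proposition \ref{compact} says that
$\pi_B(G_{j,I}\Omega)=\pi_A(V_{j,I})$ for all $j$ and $I$. Hence the class of
$G_{j,I}\Omega$ lies in $\shG'$, and $\varrho$ maps it to $V_{j,I}$. Summing
\eqref{transfer} over $j$ and $I$ gives \eqref{maineq}.

Finally, let $K_X^2\ge3$. The caps are those of Construction \ref{explicit}, by
Lemma \ref{conics}. The part of $\Wcl$ on a side of $\Pi$ is
$z^{t_0}\prod_l(1+z^{d_l})$, which has distinct roots for general $\kappa$. So
$\Wcl$ is non-degenerate, and the rank of $\shG$ is twice the area of $\Pi$
\cite{AS}. This is the number of rays of $\Sigma$, which is $\dim H$. The map
$\varrho$ sends the class of $\Omega$ to $1$. It is surjective, because
$\nabla_p1=p$ and $\nabla_pp'=p*p'$. It is therefore an isomorphism from
$\shG\otimes\KK$ to $H\otimes\KK$. Since $e^yL$ is invertible, the $\Xi_a$ form
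a basis. Since the class of $\Omega$ generates $\shG\otimes\KK$ under the
connection, they are determined by the integrals of $e^{\Wcl}\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Label the $3d$ steps $v_1,\ldots,v_{3d}$ and order them at random. Twice the
signed area is $\sum_{a<b}\pm v_a\wedge v_b$, the sign recording which step
comes first. Expand its $2g$-th power. The mean of a term depends only on the
directions of the steps involved and on the coincidences among their labels.
The number of terms with a given pattern is a polynomial in $d$. This proves
the first claim.

Proposition \ref{compact} now gives
\[
J_0=e^{qy_0}\sum_d\frac{q^{3d}e^{dy_1}}{(d!)^3}\Phi(d)
=\Phi(\partial_{y_1})\,J_0|_{\hbar=0}.
\]
By Lemma \ref{ancestors} and \eqref{qde}, each coefficient in $\hbar$ of
$J-\Phi(\partial_{y_1})J|_{\hbar=0}$ has the form $e^{q(y_0+y)}LV$. Its
$T_0$-component vanishes, so $V=0$ by the injectivity of $\pi_A$. It remains to
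insert Givental's formula \cite{Giv} for $J|_{\hbar=0}$, which is the stated
one with $\Phi=1$.
\end{proof}

\section{Limits and generalizations}

Theorem \ref{main} fails for every rational surface which is not deformation
equivalent to a del Pezzo surface. Such a surface deforms to a blow-up of
$\PP^2$ in at least nine points. There the class of a line through one of the
points has an infinite orbit under Cremona transformations, and each class in
the orbit has coefficient $1$ in $\lla\pt\rra_0$ \cite{GP}. So the coefficient
of $q^2$ in $J_0$ has infinitely many terms, and is not the constant term of a
Laurent polynomial. Any extension to these surfaces must use infinite
potentials.

Two questions are left open. The first is to evaluate the series
\eqref{capdef} in degrees one and two. The second is to remove $\lambda_g$.
Lemma \ref{ancestors} holds without this class, so in any genus the component
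$J_0$ still determines $J$. What we lack is the analogue of
Proposition \ref{compact}. It would involve tropical curves of positive genus
with vertices of high valency, and these can be superabundant.

\end{document}
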